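\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\cl}{\mathcal N}
\newcommand{\D}{\mathbf D}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Ih}{I_{\mathrm h}}
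\newcommand{\Merg}{\mathcal M^{\mathrm{erg}}_{\vartheta>0}}

\title[Heteroclinic connections between chaotic classes]{A short proof of the equivalence of heteroclinic connections between chaotic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guih\'eneuf defined five notions of heteroclinic connection between the chaotic classes of a surface homeomorphism and showed that they agree. We give a simpler proof, which uses no bounded deviation theorem. Its main step is a separation argument in the Poincar\'e disk, applied to curves made of stable and unstable arcs of horseshoes.

One of the five definitions has to be read with two inclusions reversed. We also determine the relation given by its printed form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to give a short proof of the main theorem of Guih\'eneuf's rotational hyperbolic theory \cite{G}. In that theory, certain classes of ergodic measures play the role of homoclinic classes. The theorem says that five ways of defining a heteroclinic connection between two of them are equivalent. We begin by recalling what these classes are.

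\subsection*{Framework}

Throughout, $S$ is a closed oriented hyperbolic surface, and $f$ belongs to the group $\Homeo_0(S)$ of homeomorphisms isotopic to the identity. We write $\wt S$ for the universal cover, $\G$ for its deck group and $\D=\wt S\cup\partial\wt S$ for the closed Poincar\'e disk. The lift $\wt f$ that commutes with $\G$ extends to $\D$ by the identity of the circle. Two geodesics \emph{cross} if they meet transversally. This is an open condition.

\subsection*{Tracking geodesics and chaotic classes}

Let $\Merg$ be the set of ergodic probability measures $\mu$ whose speed $\vartheta_\mu$, the almost sure limit of $d(\wt z,\wt f^n(\wt z))/n$, is positive. The following results are due to Garc\'ia-Sassi, Guih\'eneuf and Lessa.

\begin{theorem}[{\cite[Theorems B, C and 5.8]{GGL}}]\label{ThTrack}
Let $\mu\in\Merg$.
\begin{enumerate}
\item For $\mu$-almost every $z$ and each lift $\wt z$, there is a geodesic $\wt\gamma_{\wt z}$ with
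$d\big(\wt f^n(\wt z),\wt\gamma_{\wt z}(n\vartheta_\mu)\big)=o(|n|)$ as $n\to\pm\infty$. Its projection $\gamma_z$ is called the \emph{tracking geodesic} of $z$.
\item There is a closed set $\dot\Lambda_\mu\subset T^1S$ such that, for $\mu$-almost every $z$, the curve $\dot\gamma_z$ lies in $\dot\Lambda_\mu$ and accumulates on all of it, in the past and in the future.
\item Let $z,z'$ be typical for two measures of $\Merg$, and assume that $\wt\gamma_{\wt z}$ crosses $\wt\gamma_{\wt z'}$. Given a neighbourhood of each of these two geodesics, there is a periodic point whose tracking geodesic has a lift in each neighbourhood.
\end{enumerate}
\end{theorem}

\begin{definition}
Join $\mu,\nu\in\Merg$ by an edge when a geodesic of $\dot\Lambda_\mu$ crosses a geodesic of $\dot\Lambda_\nu$. The \emph{chaotic classes} $(\cl_i)_{i\in\Ih}$ are the connected components of this graph that contain an edge. We set $\dot\Lambda_i=\bigcup_{\mu\in\cl_i}\dot\Lambda_\mu$.
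\end{definition}

The geodesics of a chaotic class fill an open subsurface $S_i$ (Subsection~\ref{SubSurf}).

\subsection*{Heteroclinic connections}

The five relations of \cite{G} are recalled in Definition~\ref{DefFive}. They express a passage from $\cl_i$ to $\cl_j$ by means of:
\begin{itemize}
\item an admissible path with two transverse self-intersections ($\overset\F\to$);
\item limits of empirical measures ($\overset*\to$);
\item a path in a graph $G$ of horseshoes ($\overset M\to$);
\item iterates of essential loops ($\overset\wedge\to$);
\item iterates of open sets ($\overset O\to$).
\end{itemize}

\begin{theo}[Guih\'eneuf]\label{ThMain}
Let $f\in\Homeo_0(S)$ and $i,j\in\Ih$. Then
\[\cl_i\overset\F\to\cl_j\iff\cl_i\overset*\to\cl_j\iff\cl_i\overset M\to\cl_j\iff\cl_i\overset\wedge\to\cl_j\iff\cl_i\overset O\to\cl_j.\]
\end{theo}

Three points in the definitions of \cite{G} need a comment. The first is a correction. The other two record how the definitions are used in the proofs there.
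\begin{enumerate}[label=(\alph*)]
\item As printed, $\overset O\to$ involves a backward invariant set of departure and a forward invariant set of arrival. This makes the relation symmetric, whereas the other four are orders \cite[\S4.3]{G}. We reverse the two inclusions (deleting them gives the same relation). The printed relation is also treated: it holds exactly when there is a connection in one direction or the other (Proposition~\ref{PropPrinted}).
\item Curves parallel to the boundary of the open surface $S_i$ are not counted, either as essential loops of $S_i$ or as geodesics of the class.
\item In \cite[\S3.3]{G}, the rectangles and their Markovian intersections are constructed in the universal cover of the domain of a foliation, and afterwards regarded as objects of $\wt S$. The map from that cover to $\wt S$ need not be injective, so we leave them where they are constructed.
\end{enumerate}

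\subsection*{Tools}

The proof in \cite{G}, the only one we know of, calls three times on a forcing result from the work of Guih\'eneuf and Tal on bounded deviations \cite[Corollary 4.10]{GT1}. It also needs a consequence of subgroup separability \cite{GT1}, a result on essential open sets \cite{GT2} and a result on accumulation of transverse paths \cite{GLP}. None of these is used here, and neither is any lemma of \cite{G}.

Our main tool is Theorem~\ref{ThConnect}. A stable arc and an unstable arc of a horseshoe, together with their translates, form a \emph{fence} that cuts $\D$ in two. If an orbit jumps over one fence and then over another, an iterate of the first fence meets the second. The stable arcs of the first fence stay close to it in the future, and the unstable arcs of the second stay close to it in the past. So the intersection is between an unstable arc of the first and a stable arc of the second, which is a heteroclinic connection.

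Besides plane topology, the only results we quote are Theorem~\ref{ThTrack}, the existence of transverse foliations, and one forcing proposition of Le Calvez and Tal (Proposition~\ref{PropForce}). The third point of Theorem~\ref{ThTrack} serves only to show that the graph $G$ in the statement exists.

Several ideas come from earlier work. Separating curves made of stable and unstable arcs were used for diffeomorphisms by Addas-Zanata \cite{AZ} and by Addas-Zanata and Jacoia \cite{AZJ}. Related arguments appear in \cite{ABP} and, with stable and unstable continua, in \cite{GST1,GST2}. Following arcs through a topological horseshoe is the point of view of \cite{KY}. Our rectangles are those of \cite[\S3]{LT2}, \cite[\S9]{GM} and \cite[\S3.3]{G}, and Lemmas~\ref{LemComb} and~\ref{LemHorse} reprove what we need of their construction. For periodic trajectories, the existence of the self-intersection in Lemma~\ref{LemSelf} is \cite[Proposition 9.18]{GM}.

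\section{Preliminaries}

\subsection{Forcing theory}\label{SubForce}

By \cite{LC,BCL}, there are an isotopy $I$ from the identity to $f$ and an oriented foliation $\F$ of the set $\dom(I)$ of points moved by $I$, with the following property. For $z\in\dom(I)$, the trajectory of $z$ is homotopic in $\dom(I)$, with fixed ends, to a path $I_\F(z)$ that is \emph{transverse}: it crosses the leaves from left to right. Concatenating these paths along an orbit gives its \emph{transverse trajectory}. Two transverse paths are \emph{equivalent} if suitable lifts to the universal cover of $\dom(I)$ meet the same leaves. A path is \emph{admissible} if it is equivalent to some $I_\F(z)\cdots I_\F(f^{n}(z))$.

The components of $\dom(I)$ are $f$-invariant. Let $P$ be the universal cover of one of them, and $\wh f$ the lift of $f$ given by $I$. Then $P$ is a plane and $\wh f$ commutes with its deck transformations. By a \emph{projection} $\pi:P\to\wt S$ we mean a lift of the map $P\to S$. It satisfies $\pi\wh f=\wt f\pi$.

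A leaf in $P$ is a properly embedded line. We call its closed left side a \emph{source} and its closed right side a \emph{sink}. The source of a compact transverse path is that of its first leaf, and its sink is that of its last leaf. We use three elementary facts.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} A transverse path cannot enter a source $A$ or leave a sink $B$. We have $\wh f^{-1}(A)\subset\inte A$ and $\wh f(B)\subset\inte B$.
\item\label{P2} Two sinks are nested, are disjoint, or cover $P$. A family of pairwise disjoint sinks is locally finite, because a flow box meets at most one of them. The same holds for sources.
\item\label{P3} By the Schoenflies theorem, finitely many pairwise disjoint sources and sinks can be straightened into disjoint hyperbolic half-planes. So they have a cyclic order, which deck transformations preserve. Two pairs $\{E,F\}$ and $\{E',F'\}$ are \emph{linked}, meaning that they alternate in this order, if and only if every path from $E$ to $F$ avoiding $E'\cup F'$ meets every path from $E'$ to $F'$ avoiding $E\cup F$.
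\end{enumerate}

Let $\psi$ be a leaf. Of two disjoint sources on its left, one is \emph{above} the other relative to $\psi$, namely the one closer to the positive end of $\psi$ in the cyclic order. This relation is transitive, and it persists when $\psi$ is moved forward along a transverse path. The same is true for sinks on the right of $\psi$, with $\psi$ moved backward. In these terms, the definition of \cite{LT1} reads as follows. Two transverse paths through a common point \emph{intersect $\F$-transversally} there if their sources $A,A'$ and sinks $B,B'$ are pairwise disjoint and $\{A,B\}$ is linked with $\{A',B'\}$.

\begin{definition}
A \emph{self-crossing} is a pair $(\eta,T)$, where $\eta$ is a compact transverse path of $P$ and $T$ a deck transformation, such that $\eta$ and $T\eta$ intersect $\F$-transversally at a point $\eta(t)=T\eta(s)$ with $s<t$. We always require the loop of $S$ given by $\eta|_{[s,t]}$ to be non-contractible. The closed geodesic homotopic to it is the \emph{geodesic of the self-crossing}.
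\end{definition}

\begin{prop}[{\cite[Proposition 23]{LT1}}]\label{PropForce}
If an admissible path $\beta:[a,b]\to\dom(I)$ intersects itself $\F$-transversally at $\beta(s)=\beta(t)$, with $s<t$, then $\beta|_{[a,s]}(\beta|_{[s,t]})^k\beta|_{[t,b]}$ is admissible for every $k\ge1$.
\end{prop}

\subsection{The surface of a class}\label{SubSurf}

A geodesic is \emph{of class $i$} if it belongs to $\dot\Lambda_i$ and crosses a geodesic of $\dot\Lambda_i$. By Theorem~\ref{ThTrack}(2), typical tracking geodesics of the measures of $\cl_i$ are of class $i$. For the same reason, any two geodesics of class $i$ are joined by a finite chain of geodesics of class $i$, each crossing the next. Geodesics of different classes do not cross and do not have the same image.

Split the lifts of the geodesics of class $i$ into connected components for the relation of crossing, and let $\C_i$ be one component. The surface $S_i$ is the projection of the interior of the convex hull of $\C_i$. A geodesic that crosses no member of $\C_i$ has all of them on one side. Hence every closed geodesic in $S_i$ crosses a geodesic of class $i$. It also follows that the hulls of distinct translates of $\C_i$ have disjoint interiors, so $\pi_1(S_i)$ is the stabiliser of $\C_i$ in $\G$.

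A loop of $S$ is \emph{essential in $S_i$} if it is freely homotopic to a closed geodesic, possibly multiple, contained in $S_i$. An open set $W$ \emph{carries} $S_i$ if the image of its fundamental group contains $\pi_1(S_i)$. In other words, some component of the preimage of $W$ in $\wt S$ is invariant under $\pi_1(S_i)$.

\subsection{Orbits jumping over strips}

A \emph{thick geodesic} $\Gamma$ is a closed geodesic together with a width $D>0$. A \emph{strip} of $\Gamma$ is the closure $N$ in $\D$ of the $D$-neighbourhood of one of its lifts. It has two \emph{ends}, the points of $N\cap\partial\wt S$, and two \emph{sides}, the components of $\D\setminus N$.

\begin{definition}\label{DefDeep}
A point $x\in\wt S$ is \emph{$\Gamma$-deep} in a set $V\subset\D$ if there are a strip $N$ of $\Gamma$ and a side $H$ of $N$ such that $x\in H$ and $N\cup H\subset V$. We write $\Gamma\rightsquigarrow\Gamma'$ if there are disjoint sets $V,V'$, a point $x$ and an integer $n\ge0$ such that $x$ is $\Gamma$-deep in $V$ and $\wt f^n(x)$ is $\Gamma'$-deep in $V'$.
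\end{definition}

\begin{lemma}\label{LemMeet}
Assume that $\Gamma\rightsquigarrow\Gamma'$, with strips $N,N'$ and time $n$. Let $X\subset N$ and $X'\subset N'$ be continua, each containing both ends of its strip. Then $\wt f^n(X)$ meets $X'$ in $\wt S$.
\end{lemma}

\begin{proof}
Set $y=\wt f^n(x)$ and $Y=\wt f^n(X)$. The continuum $X$ separates the two sides of $N$, so it separates $x$ from the ends of $N'$. As $\wt f$ fixes the circle, $Y$ separates $y$ from the ends of $N'$, which belong to $X'$. Likewise $X'$ separates $y$ from the ends of $N$, which belong to $Y$. If $Y$ and $X'$ were disjoint, each would separate $y$ from the other. A path from $y$, stopped when it first reaches $Y\cup X'$, shows that this is impossible. Finally, $Y$ and $X'$ have no common point on the circle.
\end{proof}

\begin{lemma}\label{LemDeep}
Let $c$ be a closed geodesic or a typical tracking geodesic, and $\xi$ an end of a lift $\ell$ of $c$. If $\Gamma$ crosses $c$ and $V$ is a neighbourhood of $\xi$ in $\D$, then all points of $\wt S$ close enough to $\xi$ are $\Gamma$-deep in $V$.
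\end{lemma}

\begin{proof}
By recurrence, $\ell$ crosses lifts of $\Gamma$ at points tending to $\xi$, with angles bounded away from $0$ and $\pi$. The corresponding strips, together with their sides containing $\xi$, shrink to $\xi$. Each of these sides is a neighbourhood of $\xi$.
\end{proof}

We say that a closed geodesic $c$ \emph{leads to} a closed geodesic $c'$ if there are distinct points $\xi,\xi'$, ends of lifts of $c$ and $c'$ respectively, and sequences $x_k\in\wt S$, $n_k\ge0$ with $x_k\to\xi$ and $\wt f^{n_k}(x_k)\to\xi'$. Applying Lemma~\ref{LemDeep} to disjoint neighbourhoods of $\xi$ and $\xi'$ gives the following.

\begin{coro}\label{CorLead}
If $c$ leads to $c'$, $\Gamma$ crosses $c$ and $\Gamma'$ crosses $c'$, then $\Gamma\rightsquigarrow\Gamma'$.
\end{coro}

Recall also that two lifts of closed geodesics with a common end coincide.

\section{Horseshoes and their connections}

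\subsection{Markovian intersections}

A \emph{rectangle} is an embedded copy of $[0,1]^2$ in $P$, with its horizontal and vertical sides. A \emph{vertical arc} of a rectangle is an arc in it that joins the two horizontal sides. A \emph{horizontal arc} joins the two vertical sides. A \emph{horizontal subrectangle} of $Q$ is a rectangle in $Q$ with one vertical side in each vertical side of $Q$. Every vertical arc meets every horizontal arc, and we have the classical converse:
\begin{enumerate}[label=(P4)]
\item\label{P4} A compact subset of a rectangle that meets every vertical arc contains a continuum joining the two vertical sides.
\end{enumerate}

As in \cite[\S3.1]{G}, the intersection $Q\cap R$ of two rectangles is \emph{pre-Markovian} if some chart around $Q\cup R$ identifies $R$ with $[0,1]^2$, side by side, in such a way that $Q\cap(\R\times[0,1])\subset R$ and the horizontal sides of $Q$ lie in different components of the complement of $\R\times[0,1]$. It is \emph{Markovian} if $Q'\cap R$ is pre-Markovian for some horizontal subrectangle $Q'$ of $Q$. We write $R\to R'$ if $\wh f^n(R)\cap UR'$ is Markovian for some $n\ge0$ and some deck transformation $U$.

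\begin{lemma}\label{LemArcs}
If $Q\cap R$ is Markovian, then every vertical arc of $Q$ contains a vertical arc of $R$, and every horizontal arc of $R$ contains a horizontal arc of $Q$.
\end{lemma}

\begin{proof}
A vertical arc of $Q$ contains a vertical arc of $Q'$, which runs across $\R\times[0,1]$ in the chart, and does so inside $R$. Consequently a horizontal arc $h$ of $R$ meets every vertical arc of $Q$. Apply \ref{P4} to $h\cap Q$, and note that a non-degenerate continuum in $h$ is an arc.
\end{proof}

\subsection{Self-crossings}

Given a self-crossing $(\eta,T)$, denote by $A_k$ and $B_k$ the source and the sink of $T^k\eta$. Our first lemma says that they alternate like the teeth of a comb.

\begin{lemma}\label{LemComb}
\begin{enumerate}
\item The sets $A_k,B_k$ ($k\in\Z$) are pairwise disjoint and form a locally finite family. Among them, $T^k\eta$ meets only $A_k$ and $B_k$.
\item For every $n$, the sets $\dots,A_{n-1},A_n,B_{n-1},B_n,B_{n+1},\dots$ are in this cyclic order (for an orientation independent of $n$).
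\item There is $m\ge2$ such that, for every $l$, the only one of these sinks between $A_{l+m-1}$ and $A_{l+m}$ is $B_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi_k$ be the leaf through $T^k\eta(s)=T^{k-1}\eta(t)$. The concatenation of the paths $T^k\eta|_{[s,t]}$ meets these leaves in order. Up to exchanging the words above and below, $A_k$ is above $A_{k+1}$ and $B_k$ is below $B_{k+1}$, relative to $\psi_{k+1}$. The first relation persists relative to $\psi_n$ for $n\ge k+1$, and the second for $n\le k+1$. Transitivity gives (2), the sets listed there being disjoint.

In particular the sources are pairwise disjoint, and so are the sinks. Local finiteness follows from \ref{P2}. Let $k\ne l$. By \ref{P1}, $T^k\eta$ misses $A_l$ and $B_l$. As sources and sinks are unions of leaves, $\partial A_k$ misses $B_l$ and $\partial B_l$ misses $A_k$. So $A_k\cap B_l$ has empty boundary, and is empty. This proves (1).

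Take $n\ge2$ such that $\eta\cap T^n\eta=\emptyset$. By (2), the lists $A_0,A_1,\dots,A_n,B_n$ and $A_0,A_1,B_0,B_n$ are both in cyclic order. By \ref{P3}, $\{A_0,B_0\}$ is not linked with $\{A_n,B_n\}$, so $B_0$ is not between $A_n$ and $B_n$. Hence $B_0$ is between $A_{m-1}$ and $A_m$ for some $2\le m\le n$. Applying the powers of $T$ gives (3).
\end{proof}

The next two lemmas go from orbits to self-crossings and back. Say that a point $y$ \emph{follows} a closed geodesic $\gamma$ if its orbit is relatively compact in $\dom(I)$ and $d(\wt f^n(\wt y),\ell(n\vartheta))$ is bounded for $n\in\Z$, for some lifts $\wt y$ of $y$ and $\ell$ of $\gamma$ and some $\vartheta>0$.

\begin{lemma}\label{LemSelf}
Suppose that $y$ follows a non-simple closed geodesic $\gamma$, with lift $\ell$. Then the transverse trajectory of $y$ contains admissible self-crossings whose geodesics have lifts arbitrarily close to $\ell$.
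\end{lemma}

\begin{proof}
A path $I_\F(z)$ can be adjusted in two flow boxes to serve for all points near $z$. By compactness, we may therefore assume that the trajectory $\zeta:\R\to\wt S$ of $\wt y$ stays in the $D$-neighbourhood $N$ of $\ell$, for some $D$. Let $\theta\in\G$ translate $\ell$ forward, and let $\pr:\wt S\to\ell\simeq\R$ be the orthogonal projection. If $V\in\G$ and $V\ell$ crosses $\ell$, then $\pr(VN)$ and $\pr(V^{-1}N)$ are bounded. Fix $U\in\G$ such that $U\ell$ crosses $\ell$.

\emph{Step 1: the images under $\pr$ of the leaves of $\wt S$ have uniformly bounded length.}
The geodesics $U\ell$ and $U^{-1}\ell$ cross $\ell$ in opposite directions. If the ends of a path project far enough apart, then for some $k$ both sets $\pr(\theta^kU^{\pm1}N)$ lie strictly between these projections. The algebraic intersection numbers of the path with $\theta^kU\zeta$ and $\theta^kU^{-1}\zeta$ are then $1$ and $-1$, in some order. This cannot happen for a segment of leaf, which transverse paths always cross in the same direction.

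\emph{Step 2: if $V\ell$ crosses $\ell$, then $\zeta$ and $V\zeta$ intersect $\F$-transversally.}
By Step 1, there is an integer $M$ such that, for $|t|\ge M$, the leaf of $\zeta(t)$ misses $V\zeta$ and the leaf of $V\zeta(t)$ misses $\zeta$. The paths $\zeta_1=\zeta|_{[-M,M]}$ and $\zeta_2=V\zeta_1$ have algebraic intersection number $\pm1$. This number is the sum of the intersection numbers of one lift $\eta_1$ of $\zeta_1$ to $P$ with the various lifts of $\zeta_2$. Choose a lift $\eta_2$ whose term is not zero.

The paths $\eta_1,\eta_2$ have a common point, and neither meets the first or last leaf of the other. So their sources are not nested, nor are their sinks. By \ref{P2} these four sets are pairwise disjoint, and by \ref{P1} each path avoids the source and the sink of the other. Suppose the two pairs were not linked. We could then deform each path in the complement of the other pair, which is simply connected, sliding its ends in its own source and sink, until the two paths were disjoint. This would preserve their intersection number, a contradiction.

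\emph{Step 3.} Take $V=\theta^kU\theta^k$, for which $V\ell=\theta^kU\ell$ crosses $\ell$. Step 2 gives an $\F$-transverse intersection $\zeta(t)=V\zeta(s)$. We have $\zeta(t)\in\theta^kUN$ and $\zeta(s)\in\theta^{-k}U^{-1}N$. So $\pr\zeta(t)\to+\infty$ and $\pr\zeta(s)\to-\infty$ as $k\to+\infty$, and $s<t$ for large $k$. Thus $\eta_1$ is an admissible self-crossing, and the axis of $V$ lifts its geodesic. Since $U$ does not send the attracting point of $\theta$ to the repelling one, this axis tends to $\ell$.
\end{proof}

\begin{lemma}\label{LemTwoLoops}
Let $\beta_1\beta_2$ be an admissible path of $P$ such that $(\beta_1,T_1)$ and $(\beta_2,T_2)$ are self-crossings. If their geodesics $\gamma_1,\gamma_2$ have different images, then $\gamma_1$ leads to $\gamma_2$.
\end{lemma}

\begin{proof}
Let $A_k,B_k$ be the sources and sinks of the first self-crossing, and $A'_k,B'_k$ those of the second. The sets $B_0$ and $A'_0$ are the two closed sides of one leaf. Fix $L\ge1$. Applying Proposition~\ref{PropForce} to each of the two loops, we get $n\ge0$ such that $\wh f^n(A_{-L})$ meets $B'_L$. Leaves may be unbounded in $\wt S$, so we have to replace these two sets by translates of fixed compact sets.

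Take a path $\sigma$ in $\wh f^n(A_{-L})$ from $A_{-L}\subset A'_0$ to $B'_L$. By \ref{P1} it misses $A'_k$ for $k\ne0$. Let $l-1\ge L$ be the largest index such that $\sigma$ meets $B'_{l-1}$. By Lemma~\ref{LemComb}(2), $\{A'_0,B'_{l-1}\}$ is linked with $\{A'_l,B'_l\}$. Hence $\sigma$ meets $T_2^l\beta_2$.

Extend $\beta_2$ to a transverse path $K$ by adding a path from its last point to the image of that point under $\wh f$. Then $T_2^lK$ misses $A'_0$, so it lies in $B_0$. The set $Z=\bigcup_{r=0}^n\wh f^{-r}(T_2^lK)$ is path connected, meets $A_{-L}$ and $B_0$, and misses $B_k$ for $k\ne0$. Take a path in $Z$ from $A_{-L}$ to $B_0$, and let $1-k\le-L$ be the smallest index such that it meets $A_{1-k}$. As $\{A_{1-k},B_0\}$ is linked with $\{A_{-k},B_{-k}\}$, this path meets $T_1^{-k}\beta_1$.

So some orbit goes from $T_1^{-k}\beta_1$ to $T_2^lK$, with $k,l>L$. As $L\to\infty$, the projections of these compact sets to $\wt S$ converge to ends of lifts of $\gamma_1$ and $\gamma_2$. These ends are distinct.
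\end{proof}

\subsection{Horseshoes and fences}\label{SubFence}

\begin{definition}\label{DefHorse}
A \emph{horseshoe} of a self-crossing $(\eta,T)$ is a rectangle $R\subset P$ such that:
\begin{itemize}
\item its vertical sides lie in $\partial A_{-1}$ and $\partial A_0$;
\item its horizontal sides meet $\bigcup_kA_k$ only at their ends, and are mapped by $\wh f^q$ into $\partial B_{e_1}$ and $\partial B_{e_2}$, for some $q\ge1$ and $-1\le e_1<e_2$.
\end{itemize}
We write $\gamma_R$ for the geodesic of the self-crossing.
\end{definition}

The rectangles of \cite[\S3.3]{G} are of this form, with $e_1=-1$.

\begin{lemma}\label{LemHorse}
\begin{enumerate}
\item Every admissible self-crossing has a horseshoe.
\item Let $R$ be a horseshoe and $l\ne l'$. If a rectangle $Q$ misses $A_{l+m-1}\cup A_{l+m}$ and has its horizontal sides in $B_l$ and $B_{l'}$, then $Q\cap T^{l+m}R$ is pre-Markovian.
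\item The intersections of $\wh f^q(R)$ with $T^{e_1+m}R$ and with $T^{e_2+m}R$ are pre-Markovian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition~\ref{PropForce}, for large $q$ each of $A_{-1},A_0$ meets both of the disjoint sets $\wh f^{-q}(B_0)$ and $\wh f^{-q}(B_1)$, hence their boundaries. For $e=0,1$, the line $\wh f^{-q}(\partial B_e)$ therefore contains an arc $\delta_e$ from some $A_k$ to some $A_{k'}$, with $k<0\le k'$, whose interior misses all the sources. This arc is disjoint from $T\delta_e\subset\wh f^{-q}(B_{e+1})$. So $\{A_k,A_{k'}\}$ is not linked with $\{A_{k+1},A_{k'+1}\}$, which forces $(k,k')=(-1,0)$. The arcs $\delta_0,\delta_1$ and two segments of leaves bound a horseshoe.

(2) We may assume $l=-m$. The sets $B_k$ and $\inte A_k$ are connected, unbounded and disjoint from $\partial R$, so they miss $R$. Thus $E=A_{-1}\cup R\cup A_0$ is a closed band, bounded by two proper lines and disjoint from the sinks. The Schoenflies theorem gives a homeomorphism $P\to\R^2$ sending $E$ to $\R\times[0,1]$ and $R$ to $[0,1]^2$. By Lemma~\ref{LemComb}(3) and \ref{P3}, $E$ separates $B_l$ from $B_{l'}$. So this homeomorphism is the required chart.

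(3) As $R$ misses the interiors of the sources, $\wh f^q(R)$ misses the sources by \ref{P1}. Apply (2).
\end{proof}

Let $R$ be a horseshoe. Set
\[p=e_1+m\ge1,\qquad g=T^{-p}\wh f^q,\qquad \tau=T^{e_2-e_1}.\]
Then $g(R)\cap R$ and $g(R)\cap\tau R$ are Markovian. In particular $R\to R$. Let $v$ be a vertical arc and $h$ a horizontal arc of $R$, and let $L\ge0$. Using Lemma~\ref{LemArcs} repeatedly, we find a vertical arc $v_L\subset g^L(v)$ and a horizontal arc $h_L\subset g^{-L}(h)$ of $R$ such that
\begin{equation}\label{EqArcs}
g^{-l}(v_L)\subset R\quad\text{and}\quad g^l(h_L)\subset R\qquad(0\le l\le L).
\end{equation}

Since $v_L$ meets $h_L$, the compact set $\bigcap_{l\in\Z}g^l(R)$ is not empty. Its projection to $S$ is $f^q$-invariant, and we let $K_R$ be the union of the iterates of this projection. The set $K_R$ is compact and $f$-invariant. All its points follow $\gamma_R$, because $\wh f^{ql}=T^{pl}g^l$. So every ergodic measure on $K_R$ has tracking geodesic $\gamma_R$. With Lemma~\ref{LemHorse}(1), this gives the following.

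\begin{coro}\label{CorClass}
If the geodesic of an admissible self-crossing crosses a geodesic of $\dot\Lambda_i$, then it is of class $i$.
\end{coro}

The \emph{fence} of order $L$ built on $v$ and $h$ is $\Theta=\Theta^s\cup\Theta^u$, where
\[\Theta^s=\bigcup_{k\in\Z}\tau^kh_L,\qquad \Theta^u=\bigcup_{k\in\Z}\tau^kg(v_L).\]
It is connected, since $g(v_L)$ meets both $h_L$ and $\tau h_L$ by Lemma~\ref{LemArcs}.

A projection $\pi:P\to\wt S$ turns $T$ into a translation along a lift of $\gamma_R$, and every lift arises in this way. Give $\gamma_R$ a width so large that the strip $N$ around this lift contains $\pi(\wh f^r(R))$ for $0\le r\le q$. The width can be chosen independently of $\pi$, and we denote the resulting thick geodesic by $\Gamma_R$. By \eqref{EqArcs},
\begin{equation}\label{EqFence}
\wt f^{n}(\pi\Theta^s)\subset N\quad\text{and}\quad\wt f^{-n}(\pi\Theta^u)\subset N\qquad(0\le n\le L).
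\end{equation}
Together with the two ends of $N$, the set $\pi\Theta$ is a continuum.

\subsection{Creation of heteroclinic connections}

Here is the central statement. Objects attached to a horseshoe $R'$ are primed.

\begin{theorem}\label{ThConnect}
Let $R,R'$ be horseshoes. If $\Gamma_R\rightsquigarrow\Gamma_{R'}$, then $R\to R'$.
\end{theorem}

\begin{proof}
Let $N,N'$ be the disjoint strips and $n$ the time of Definition~\ref{DefDeep}. Let $\pi,\pi'$ be projections corresponding to these strips.

\emph{Step 1: every vertical arc of $R$ reaches every horizontal arc of $R'$.}
Let $v$ and $h'$ be two such arcs. Build a fence $\Theta$ of order $n$ on $v$ and any horizontal arc of $R$, and a fence $\Theta'$ of order $n$ on $h'$ and any vertical arc of $R'$. Lemma~\ref{LemMeet} gives $y\in\pi\Theta$ with $\wt f^n(y)\in\pi'\Theta'$. Since $\wt f^n(y)\notin N$, \eqref{EqFence} shows that $y\in\pi\Theta^u$. Since $y\notin N'$, it shows that $\wt f^n(y)\in\pi'\Theta'^s$.

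In particular $R$ and $R'$ lie over the same component of $\dom(I)$. Going back to the definition of the fences, we get
\begin{equation}\label{EqReach}
\wh f^{n_1}(v)\cap Uh'\ne\emptyset,\qquad\text{where } n_1=q(n+1)+n+q'n,
\end{equation}
for some $U$ in the finite set $\mathcal U$ of deck transformations such that $\wh f^{n_1}(R)$ meets $UR'$. Neither $n_1$ nor $\mathcal U$ depends on $v$ or $h'$.

\emph{Step 2: the Markovian intersection.}
Say that a compact set \emph{falls into} a sink if one of its iterates is contained in it. By \ref{P1}, so are all later iterates, and a neighbourhood of the set falls into the same sink. A horizontal side $h'$ of $R'$ falls into $B'_{e'_1}$, so $h'_L$ falls into $B'_{e'_1+p'L}$. Hence there are arbitrarily large $l$ such that some horizontal arc $h^{(l)}$ of $R'$ falls into $B'_l$. By local finiteness we may keep only those $l$ for which
\begin{equation}\label{EqFar}
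R\cap U\big(A'_{l+m'-1}\cup B'_l\cup A'_{l+m'}\big)=\emptyset\qquad\text{for all }U\in\mathcal U.
\end{equation}

By \eqref{EqReach} and \ref{P4}, the set $R\cap\wh f^{-n_1}\big(\bigcup_{U\in\mathcal U}Uh^{(l)}\big)$ contains a continuum joining the vertical sides of $R$. An iterate of this continuum lies in $\bigcup_{U\in\mathcal U}UB'_l$. By \eqref{EqFar} and \ref{P2}, any two of these sinks are nested or disjoint. So the continuum falls into a single one, $U_lB'_l$. The same is then true of a nearby horizontal arc $c_l$ of $R$, which we choose to meet $\partial R$ only at its ends.

Pick $l\ne l'$ with $U_l=U_{l'}=U$. The arcs $c_l$ and $c_{l'}$ fall into disjoint sinks, so they are disjoint and bound a horizontal subrectangle $Q$ of $R$. For large $k$, the horizontal sides of $\wh f^k(Q)$ lie in $UB'_l$ and $UB'_{l'}$. By \eqref{EqFar} and \ref{P1}, $\wh f^k(Q)$ misses $UA'_{l+m'-1}$ and $UA'_{l+m'}$. By Lemma~\ref{LemHorse}(2), $\wh f^k(Q)\cap UT'^{\,l+m'}R'$ is pre-Markovian.
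\end{proof}

Conversely, connections produce heteroclinic orbits.

\begin{lemma}\label{LemOrbit}
Let $R\to\dots\to R'$ be a chain of horseshoes. Then some point of $S$ has its $\alpha$-limit set in $K_R$ and its $\omega$-limit set in $K_{R'}$. Moreover, $\gamma_R$ leads to $\gamma_{R'}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemArcs}, there is a map $\Phi=U^{-1}\wh f^n$ such that the image of every vertical arc of $R$ contains a vertical arc of $R'$. So $\Phi(v_L)$ meets $h'_L$ for all $L$. By \eqref{EqArcs} and compactness, there is a point $x$ such that $g^{-l}(x)\in R$ and $g'^{\,l}(\Phi(x))\in R'$ for all $l\ge0$. Its projection to $S$ has the required limit sets.

In $\wt S$, its orbit runs from an end of a lift of $\gamma_R$ to an end of a lift of $\gamma_{R'}$. If these ends are distinct, we are done. Otherwise $\gamma_R$ and $\gamma_{R'}$ have the same image, and we use any orbit of $K_R$ instead.
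\end{proof}

\section{Heteroclinic connections between chaotic classes}

\subsection{The graph $G$}

A horseshoe $R$ is \emph{of class $i$} if $\gamma_R$ is. The ergodic measures on $K_R$ then belong to $\cl_i$.

\begin{definition}\label{DefG}
For each $i\in\Ih$, choose a family of horseshoes of class $i$ whose geodesics are dense in $\dot\Lambda_i$ and are not all simple. The graph $G$ has these horseshoes as vertices, and an edge from $R$ to $R'$ whenever $R\to R'$.
\end{definition}

Such families exist. By Theorem~\ref{ThTrack}, the non-simple tracking geodesics of periodic orbits of $\cl_i$ are dense in $\dot\Lambda_i$. Lemma~\ref{LemSelf} approximates each of them by geodesics of admissible self-crossings. A close approximation is non-simple and crosses the geodesic it approximates. It is therefore of class $i$ by Corollary~\ref{CorClass}, and Lemma~\ref{LemHorse}(1) provides a horseshoe.

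The graph of \cite[\S4.1]{G} is an instance of Definition~\ref{DefG}, with an extra condition on rotation vectors that plays no role here. We allow any instance. Since crossing is an open condition, density has the following consequence.
\begin{enumerate}[label=(D)]
\item\label{Dens} In a finite chain of geodesics of $S$, each crossing the next, any term of class $i$ can be replaced by the geodesic of a vertex of class $i$. The same holds for lifts to $\wt S$.
\end{enumerate}

\begin{prop}\label{PropAll}
If $G$ contains a path from a vertex of class $i$ to a vertex of class $j$, then $R\to R'$ for all vertices $R$ of class $i$ and $R'$ of class $j$.
\end{prop}

\begin{proof}
Call two vertices \emph{neighbours} if their geodesics cross. Suppose that there is a path from $R_0$ to $R'_0$, and let $R_1,R'_1$ be neighbours of $R_0,R'_0$. By Lemma~\ref{LemOrbit}, Corollary~\ref{CorLead} and Theorem~\ref{ThConnect}, we have $R_1\to R'_1$.

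By \ref{Dens}, any two vertices of one class are joined by a chain of neighbours. A vertex with a non-simple geodesic is its own neighbour, so there are such chains of every large length. Take chains of equal length from the two ends of the given path to $R$ and $R'$, and argue by induction.
\end{proof}

\subsection{The five relations}

\begin{definition}[{\cite[\S4.2]{G}}]\label{DefFive}
Let $i,j\in\Ih$.
\begin{itemize}
\item $\cl_i\overset*\to\cl_j$ if there are $\mu\in\cl_i$, $\mu'\in\cl_j$, points $x_k\in S$ and times $a_k<b_k<a'_k<b'_k$, with $b_k-a_k$ and $b'_k-a'_k$ tending to infinity, such that in the weak-$*$ topology
\[\frac1{b_k-a_k}\sum_{a_k\le n<b_k}\delta_{f^n(x_k)}\longrightarrow\mu,\qquad
\frac1{b'_k-a'_k}\sum_{a'_k\le n<b'_k}\delta_{f^n(x_k)}\longrightarrow\mu'.\]
\item $\cl_i\overset\F\to\cl_j$ if there is an admissible path $\beta_1\beta_2$ in which $\beta_1$ and $\beta_2$ are self-crossings, with geodesics of class $i$ and $j$ respectively.
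\item $\cl_i\overset\wedge\to\cl_j$ if, whenever $\alpha$ and $\alpha'$ are loops essential in $S_i$ and $S_j$ respectively, $f^n(\alpha)$ meets $\alpha'$ for some $n\ge0$.
\item $\cl_i\overset O\to\cl_j$ if $f^n(W)$ meets $W'$ for some $n\ge0$ whenever $W,W'$ are open sets with the following properties: $W$ carries $S_i$ and has full measure for all measures of $\cl_i$; the same holds for $W'$ and $j$; and
\begin{equation}\label{EqInv}
f(W)\subset W,\qquad f^{-1}(W')\subset W'.
\end{equation}
\item $\cl_i\overset M\to\cl_j$ if $G$ contains a path from a vertex of class $i$ to a vertex of class $j$.
\end{itemize}
\end{definition}

Note that $\cl_i\overset M\to\cl_i$ always holds, because $R\to R$ for every vertex.

\begin{lemma}\label{LemFromM}
If $\cl_i\overset M\to\cl_j$, then $\cl_i\overset\wedge\to\cl_j$, $\cl_i\overset*\to\cl_j$ and $\cl_i\overset\F\to\cl_j$.
\end{lemma}

\begin{proof}
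Let $\alpha,\alpha'$ be essential in $S_i,S_j$. Thicken their geodesics into $\Gamma,\Gamma'$ so that each strip contains a complete lift of the corresponding loop. By \ref{Dens}, there are vertices $R,R'$ of classes $i,j$ whose geodesics cross $\Gamma,\Gamma'$. By Proposition~\ref{PropAll} and Lemma~\ref{LemOrbit}, $\gamma_R$ leads to $\gamma_{R'}$. So $\Gamma\rightsquigarrow\Gamma'$ by Corollary~\ref{CorLead}, and Lemma~\ref{LemMeet} shows that $f^n(\alpha)$ meets $\alpha'$ for some $n\ge0$. This proves $\overset\wedge\to$.

Now choose vertices $R,R'$ of classes $i,j$ with non-simple geodesics. We have $R\to R'$, and we let $x$ be the point given by Lemma~\ref{LemOrbit}. Its $\alpha$-limit set supports an ergodic measure $\mu\in\cl_i$, and contains a generic point $y$ for $\mu$. Likewise, its $\omega$-limit set contains a generic point $y'$ for some $\mu'\in\cl_j$. The orbit of $x$ shadows arbitrarily long segments of the orbit of $y$, arbitrarily well and arbitrarily far in the past. It does the same for $y'$ in the future. This proves $\overset*\to$.

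The point $y$ follows $\gamma_R$. By Lemma~\ref{LemSelf}, its transverse trajectory over some time interval $[-M,M]$ is a self-crossing $\eta$ whose geodesic crosses $\gamma_R$. This geodesic is of class $i$ by Corollary~\ref{CorClass}. For any point close to $y$, the lifted trajectory over $[-M-1,M+1]$ goes from the interior of the source of $\eta$ to the interior of its sink, so it is equivalent to a path containing $\eta$. The same holds for $y'$, with a self-crossing $\eta'$ of class $j$. Hence a long piece of the trajectory of $x$ is equivalent to a path that contains $\eta$ and later $\eta'$. This proves $\overset\F\to$.
\end{proof}

\begin{lemma}\label{LemFromF}
If $\cl_i\overset\F\to\cl_j$, then $\cl_i\overset M\to\cl_j$.
\end{lemma}

\begin{proof}
We may assume $i\ne j$. By Lemma~\ref{LemTwoLoops}, a closed geodesic of class $i$ leads to one of class $j$. By \ref{Dens}, they are crossed by the geodesics of two vertices $R,R'$ of classes $i,j$. Corollary~\ref{CorLead} and Theorem~\ref{ThConnect} give $R\to R'$.
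\end{proof}

It remains to find open sets on which to test $\overset O\to$. Say that a set $E\subset\wt S$ \emph{traverses} the class $i$ if there are a lift $\ell$ of a geodesic of class $i$ and a vertex $R$ of class $i$ such that $E$ has a $\Gamma_R$-deep point in each of the two components of $\D\setminus\overline\ell$. This notion is $\G$-invariant. Let $W_i^+$ be the set of points of $S$ whose lifts have a backward orbit traversing the class $i$. Define $W_i^-$ in the same way with forward orbits. These sets are open, and $f^{\pm1}(W_i^\pm)\subset W_i^\pm$.

\begin{lemma}\label{LemOpen}
The sets $W_i^+$ and $W_i^-$ have full measure for every $\mu\in\cl_i$, and carry $S_i$.
\end{lemma}

\begin{proof}
Let $z$ be typical for $\mu$. By \ref{Dens}, $\wt\gamma_{\wt z}$ crosses a lift $\ell$ of the geodesic of a vertex of class $i$. The orbit of $\wt z$ converges in the past and in the future to points on opposite sides of $\ell$, so it traverses the class $i$ by Lemma~\ref{LemDeep}. Hence the increasing union $\bigcup_{n\ge0}f^{\mp n}(W_i^\pm)$ has full measure. As $\mu$ is invariant, $\mu(W_i^\pm)=1$.

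Let $\C$ be the set of members of $\C_i$ that lift geodesics of vertices. It is invariant under $\pi_1(S_i)$. By \ref{Dens}, it is nonempty and connected for the relation of crossing, and each member crosses another. Take $\ell\in\C$, with a corresponding vertex $R$ and projection $\pi$. The sets $\pi(T^kR)$ converge to the ends of $\ell$ as $k\to\pm\infty$. Apply Lemma~\ref{LemDeep} to a member of $\C$ that crosses $\ell$, and translate along $\ell$. This gives $L$ such that, for every $k$, any set meeting both $\pi(T^kR)$ and $\pi(T^{k+pL}R)$ traverses the class $i$.

Let $\Theta$ be a fence of order $L$, and set $n=q(L+1)$. By \eqref{EqArcs}, the orbit of any point of $\pi\Theta$ meets two such sets between the times $-n$ and $n$. So $\wt f^{\pm n}(\pi\Theta)$ is contained in the preimage $\wt W_i^\pm$ of $W_i^\pm$. It is a closed connected set at finite Hausdorff distance from $\ell$.

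Consider all the closed connected subsets of $\wt S$ that lie in $\wt W_i^\pm$ and are at finite Hausdorff distance from a member of $\C$. We have found one for each member, and two of them meet whenever their geodesics cross. Their union is therefore connected. It is invariant under $\pi_1(S_i)$, and so is the component of $\wt W_i^\pm$ that contains it.
\end{proof}

\begin{lemma}\label{LemFromO}
If $\cl_i\overset O\to\cl_j$, then $\cl_i\overset M\to\cl_j$.
\end{lemma}

\begin{proof}
We may assume $i\ne j$. By Lemma~\ref{LemOpen}, the definition applies to $W_i^+$ and $W_j^-$, so these sets meet. Hence some point of $\wt S$ has a backward orbit traversing the class $i$, with data $\ell,R$, and a forward orbit traversing the class $j$, with data $\ell',R'$. The geodesics $\ell$ and $\ell'$ do not cross, so there are disjoint components $V$ of $\D\setminus\overline\ell$ and $V'$ of $\D\setminus\overline{\ell'}$. The orbit visits a $\Gamma_R$-deep point of $V$ and later a $\Gamma_{R'}$-deep point of $V'$. Thus $\Gamma_R\rightsquigarrow\Gamma_{R'}$, and $R\to R'$ by Theorem~\ref{ThConnect}.
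\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
By Lemmas~\ref{LemFromM}, \ref{LemFromF} and~\ref{LemFromO},
\[M\iff\F,\qquad M\implies *,\qquad M\implies\wedge,\qquad O\implies M.\]
It remains to see that each of $*$ and $\wedge$ implies $O$. Let $W,W'$ be as in Definition~\ref{DefFive}; condition \eqref{EqInv} will not be needed.

Assume $\cl_i\overset*\to\cl_j$. The sets $W,W'$ are open and $\mu(W)=\mu'(W')=1$. So for large $k$ the orbit of $x_k$ visits $W$ during $[a_k,b_k)$ and $W'$ during $[a'_k,b'_k)$.

Assume $\cl_i\overset\wedge\to\cl_j$. Since $W$ carries $S_i$, it contains a loop homotopic to the geodesic of a vertex of class $i$, and this loop is essential in $S_i$. Similarly, $W'$ contains a loop essential in $S_j$. A forward iterate of the first loop meets the second.
\end{proof}

We finish with the relation printed in \cite{G}. Write $\cl_i\to\cl_j$ for the common relation of Theorem~\ref{ThMain}.

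\begin{prop}\label{PropPrinted}
In the definition of $\overset O\to$, replace \eqref{EqInv} by $f^{-1}(W)\subset W$ and $f(W')\subset W'$. The resulting relation holds for $(i,j)$ if and only if $\cl_i\to\cl_j$ or $\cl_j\to\cl_i$.
\end{prop}

\begin{proof}
The sets $f^n(W)$ now increase with $n$. So $f^n(W)$ meets $W'$ for some $n\ge0$ as soon as it does for some $n\in\Z$. By the relation $\overset*\to$, a connection in either direction provides such an $n$.

Conversely, assume $i\ne j$ and test the relation on $W_i^-$ and $W_j^+$. This gives a full orbit that traverses both classes. As in Lemma~\ref{LemFromO}, it visits a $\Gamma_R$-deep point and a $\Gamma_{R'}$-deep point of two disjoint sets, in one order or the other. Theorem~\ref{ThConnect} gives $R\to R'$ or $R'\to R$.
\end{proof}

\end{document}
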